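# A short proof of the wetting–island transition for epitaxially strained films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Goldman and Zwicknagl found the energy scaling of a strained film on an unbounded substrate. They showed that small volumes spread out, while large volumes form a single island with an explicit limit shape. We give a short, self-contained proof. It rests on the elementary inequality

*elastic energy ≥ volume − height × surface energy,*

applied to lower profiles inside the film. The proof also yields a wetting threshold in the large slope model, which the original paper left open.

## 1. The theorem and what is new

Fix $p=2$ (the small slope model) or $p=1$ (the large slope model). A *profile* is an integrable function $h:\mathbb R\to[0,\infty)$ with finite surface energy $S=S(h)$:

- for $p=2$, $h\in H^1(\mathbb R)$ and $S=\int h'^2$;
- for $p=1$, $h$ is lower semicontinuous and $S$ is its pointwise variation, so vertical cuts count twice.

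Let $\Omega_h=\{0<y<h(x)\}$. A *film* is a pair $(u,h)$ with $\nabla u\in L^2(\Omega_h)$ and $u(x,0)=x$ on $\{h>0\}$. Write
$$V=\int h,\qquad M=\sup h,\qquad E=\int_{\Omega_h}|\nabla u|^2,\qquad \mathcal F=E+S.$$
Let $F(V)$ be the infimum of $\mathcal F$ at volume $V>0$. The natural exponent, width and height are
$$\gamma=\frac{2p}{2p+1},\qquad L=V^{p/(2p+1)},\qquad H=V/L.$$
Thus $\gamma=4/5$ for $p=2$ and $\gamma=2/3$ for $p=1$.

For $I=(a,b)$ of length $\ell$, let $P_{I,v}$ be the parabola $6v\ell^{-3}(x-a)(b-x)\mathbf 1_I$ if $p=2$, and the rectangle $v\ell^{-1}\mathbf 1_I$ if $p=1$. It has volume $v$ and surface energy $A_pv^p\ell^{1-2p}$, where $A_2=12$ and $A_1=2$. Put
$$\kappa=\sum_{n\ge1\text{ odd}}\frac{8}{(\pi n)^3},\qquad c_*=\min_{\ell>0}\,(\kappa\ell^2+A_p\ell^{1-2p}).$$
Let $\ell_*$ be the unique minimizing length and $h_*=P_{(-\ell_*/2,\ell_*/2),1}$.

**Theorem.**

**A. Scaling.** $\min\{V,V^\gamma\}\le F(V)\le\min\{V,c_*V^\gamma\}$. If a film has $\mathcal F\le KV^\gamma<V$, then $M$ is comparable to $H$, with constants depending only on $K$.

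**B. Threshold.** There is $\overline V\in[1,\infty)$ such that $F(V)=V$ exactly when $V\le\overline V$, and a minimizer exists exactly when $V\ge\overline V$.

**C. Support.** For every minimizer, $\{h>0\}$ is a bounded interval. For $p=2$ its length is at most $\lambda S/(1-\lambda)$, where $\lambda=(E+S/2)/V<1$.

**D. Shape.** As $V\to\infty$, the rescaled minimizers $\tilde h(x)=h(Lx)/H$ converge, after translation, to $h_*$ in $L^1$. For $p=2$ the convergence is uniform. For $p=1$ the sets $\mathbb R^2\setminus\Omega_{\tilde h}$ converge in Hausdorff distance. Moreover, fix $\varepsilon>0$. If $s\ge\varepsilon$ and $J$ is a component of $\{\tilde h>s\}$, the cap $k=(\tilde h-s)\mathbf 1_J$ satisfies
$$\|k-P_{J,\int k}\|_{L^p}=O\big(\exp(-c\varepsilon V^{1-\gamma})\big).$$

**E. Regularity.** For $p=2$, every minimizing profile is analytic in $\{h>0\}$ and belongs to $C^1(\mathbb R)$. In particular, the contact angle is zero.

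**F. Three dimensions.** For Lipschitz $h:\mathbb R^2\to[0,\infty)$, $\mathbb R^2$-valued $u$ with $u(x,0)=x$, and $S=\int|\nabla h|^p$, the infimum is comparable to $\min\{V,V^{3p/(3p+1)}\}$.

### Previous results

The theorem is due to Bella, Goldman and Zwicknagl [2], building on [3, 4, 6], except for parts of B and C when $p=1$. In that case they prove connectedness, existence when $F(V)<V$, and $F(V)/V\to1$ as $V\to0$. I know of no other proof. The later lower bound for films with dislocations [1] still uses the local length scales of [2].

I refer to the arXiv version of [2]. It also requires $u\in L^2(\Omega_h)$. This changes nothing, since the requirement is automatic for bounded supports, and all minimizers and all our upper bound constructions have bounded support. The formula for $h_*$ corrects two numerical factors printed there.

### What is new

The main contribution is the shorter proof.

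| Result | Proof in [2] | Proof here |
|---|---|---|
| Scaling laws | Lipschitz approximation and covering by maximal squares; a Calderón–Zygmund decomposition in 3D | Restrict $u$ to the profile $\theta h$ |
| Wetting | A separate argument, for $p=2$ only | Contained in the lower bound |
| Existence | A quantitative tightness lemma; regularity theory at $\overline V$ | One cutoff, for all $V\ge\overline V$ |
| Support bound | Regularity, the Euler–Lagrange equation and the contact angle | Remove the top layer |
| Limit shape | A second tightness argument and Γ-convergence | Truncate at height $\sqrt V$ |
| Regularity | Inner balls, Morrey decay, Schauder theory and a cited analyticity theorem | One barrier and one complex ODE |

For $p=1$, the positivity of $\overline V$, existence at $\overline V$, and boundedness of the support appear to be new.

The central statements A and B are proved in Sections 2 and 3. Only textbook results are assumed, and no other section uses the regularity theory. The identity (3) below and the dilation argument already occur in [2]. The new step is to apply (3) to profiles below $h$.

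## 2. One inequality and the scaling law

Put $w=u-x$. Integration along vertical lines gives
$$\int_{\Omega_h}w^2\le M^2\int_{\Omega_h}w_y^2.\tag{1}$$
Thus films over $h$ correspond exactly to functions $w\in H^1(D_h)$ that are odd in $y$, where $D_h=\{|y|<h(x)\}$. To translate a film, we translate $h$ and $w$. If $g\le h$ is a profile, restricting $u$ to $\Omega_g$ gives a film with no more elastic energy.

For $p=1$ we use the coarea (Banach indicatrix) formula $S=2\int_0^\infty N(y)\,dy$, where $N(y)$ is the number of components of $\{h>y\}$.

**Lemma.** Every film satisfies
$$E\ge V-MS.\tag{2}$$

*Proof.* We have $E=V+\int_{\Omega_h}(2w_x+|\nabla w|^2)$.

Let $p=2$. We claim that
$$\int_{\Omega_h}(w_x+h'w_y)=0.\tag{3}$$
For $g=(h-\varepsilon)_+$ and smooth odd $w$,
$$\frac{d}{dx}\int_0^{g}w\,dy=\int_0^g(w_x+g'w_y)\,dy,$$
and the left side integrates to zero. Since $\overline{D_g}$ is a compact subset of $D_h$, mollification removes the smoothness assumption. Since $(1,h')\in L^2(\Omega_h)$, letting $\varepsilon\to0$ proves (3). Completing the square gives
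$$E=V-\int hh'^2+\int_{\Omega_h}\big(w_x^2+(w_y-h')^2\big)\ge V-MS.$$

Let $p=1$. On a component $I$ of $\{h>y\}$, put $\varphi=e^{-\operatorname{dist}(x,\partial I)/M}$. Then $\varphi=1$ on $\partial I$, $|\varphi'|=\varphi/M$ and $\int_I\varphi^2\le M$. So, for almost every $y$,
$$2\Big|\int_Iw_x\,dx\Big|=2\Big|\int_I(\varphi w_x+\varphi'w)\,dx\Big|\le\int_I\Big(w_x^2+\frac{w^2}{M^2}\Big)dx+2M.$$
Sum over $I$, integrate in $y$ and use (1). This gives $2|\int w_x|\le\int|\nabla w|^2+MS$, which implies (2). ∎

**Lower bound in A.** Apply (2) to the profile $\theta h$, where $0<\theta\le1$:
$$E\ge\theta V-\theta^{p+1}MS.$$
Choose the largest such $\theta$ with $\theta^{p+1}M\le1$. Then
$$\boxed{\ \mathcal F\ge V\min\{1,M^{-1/(p+1)}\}.\ }\tag{4}$$
We also have $2M\le S$ for $p=1$, and $\frac43M^{3/2}\le\int\sqrt h\,|h'|\le\sqrt{VS}$ for $p=2$. In both cases
$$(M/H)^{2p-1}\le S/V^\gamma.\tag{5}$$
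If $M\ge H$, then (5) gives $\mathcal F\ge V^\gamma$. If $M\le H$, then (4) gives $\mathcal F\ge\min\{V,V^\gamma\}$. This proves the lower bound.

If $\mathcal F\le KV^\gamma<V$, the same two inequalities give $K^{-(p+1)}\le M/H\le K^{1/(2p-1)}$.

**Upper bound in A.** Taking $u=x$ under wider and wider tents of volume $V$ gives $F(V)\le V$.

Next, expand $x$ in a cosine series on an interval $I$ of length $\ell$. Separation of variables gives, for $0<t\le\infty$,
$$\min_{u(x,0)=x}\int_{I\times(0,t)}|\nabla u|^2=\ell^2\sum_{n\ge1\text{ odd}}\frac{8\tanh(\pi nt/\ell)}{(\pi n)^3}.\tag{6}$$
Take $\ell=L\ell_*$ and $h=P_{I,V}$, and restrict the minimizer for $t=\infty$ to $\Omega_h$. This gives $F(V)\le c_*V^\gamma$. ∎

## 3. The threshold: proof of B

As in [2], and as in the liquid drop problem [5], consider the energy per volume $\beta(V)=F(V)/V$. The dilation $(ru(\cdot/r),rh(\cdot/r))$ multiplies $V$ and $E$ by $r^2$, and $S$ by $r$. Hence $\beta$ is nonincreasing and $\sqrt V\beta(V)$ is nondecreasing, so $\beta$ is continuous. Since $S>0$, dilation also shows that
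$$\text{every film of volume }0<W<V\text{ has }\mathcal F>\beta(V)W.\tag{7}$$

By A, $\{\beta=1\}=(0,\overline V]$ with $1\le\overline V<\infty$. By (7), every film of volume $W<\overline V$ has $\mathcal F>W=F(W)$. So there is no minimizer below $\overline V$.

Now let $V\ge\overline V$. Choose films $(u_n,h_n)$ of volume $V_n=V+1/n$ with energy less than $\min\{V_n,F(V_n)+1/n\}$.

**Centering.** Apply (2) to $\min(h_n,1)$ and add the remaining surface energy:
$$V_n>\mathcal F(u_n,h_n)\ge\int\min(h_n,1)+S((h_n-1)_+).$$
Thus $S((h_n-1)_+)<\int(h_n-1)_+$. In particular $\{h_n>1\}$ is nonempty. For $p=1$, the coarea formula shows that it contains an interval of length $2$. Translate so that $h_n(0)>1$ if $p=2$, and $h_n>1$ on $(-1,1)$ if $p=1$.

**A local limit.** The $h_n$ are uniformly bounded by (5). Along a subsequence there is a profile $h$ such that:

1. $h_n\to h$ outside a countable set;
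2. each compact subset of $D_h$ lies in $D_{h_n}$ for large $n$;
3. on each open interval, the surface energy of $h$ is at most the lower limit of that of $h_n$.

For $p=2$, take a weak $H^1$ limit, which is also a locally uniform limit.

For $p=1$, take a Kuratowski limit of the epigraphs, as in [3]. This means that $h(x)\le\liminf h_n(x_n)$ whenever $x_n\to x$, and that $h_n(x_n)\to h(x)$ for some such sequence. Properties 2 and 3 follow. By Helly's theorem we may assume that the monotone functions $\operatorname{Var}(h_n;(-\infty,x])$ converge pointwise. Property 1 holds at every continuity point of their limit.

By (1), a further subsequence of $w_n$ converges weakly in $H^1_{\rm loc}(D_h)$ to an odd function $w\in H^1(D_h)$. We obtain a film $(u,h)$ whose volume $W$ satisfies $0<W\le V$.

**No volume is lost.** Take $R$ with $h_n(\pm R)\to h(\pm R)$, and put
$$\delta_n=h_n(R)+h_n(-R),\qquad k_n=\big(h_n-\delta_n(R+1-|x|)_+\big)_+\mathbf 1_{\{|x|>R\}}.$$
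The profile $k_n\le h_n$ has volume at least $V_n-\int_{-R}^Rh_n-\delta_n$. The energy of $(u_n,k_n)$ exceeds that of $(u_n,h_n)$ over $\{|x|\ge R\}$ by at most $C\delta_n$. It is also at least $\beta(V_n)\int k_n$, since $\beta$ is nonincreasing.

Subtracting, we find that the energy of $(u_n,h_n)$ over $(-R,R)$ is at most
$$\beta(V)\int_{-R}^Rh_n+C\delta_n+\frac1n.$$
Let $n\to\infty$ and then $R\to\infty$. Lower semicontinuity gives $\mathcal F(u,h)\le\beta(V)W$. By (7), $W=V$, and $(u,h)$ is a minimizer. ∎

## 4. The support: proof of C

Let $(u,h)$ be a minimizer. If the open set $\{h>0\}$ were not an interval, we could split the film at a zero of $h$ into two films of positive volume. Adding (7) for the two pieces would give $\mathcal F>F(V)$.

Note that $\lambda<\beta(V)\le1$. Consider competitors with energies $E-\Delta E$ and $S-\Delta S$ and volume $V-m$, where $\Delta E,\Delta S,m\to0$. Dilating them to volume $V$ gives
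$$E+S\le(E-\Delta E)\frac V{V-m}+(S-\Delta S)\sqrt{\frac V{V-m}}.$$
Therefore
$$\Delta E+\Delta S\le\lambda m+o(|m|).\tag{8}$$

**The case $p=2$.** Remove the top layer $\Lambda=\Omega_h\setminus\Omega_{(h-\varepsilon)_+}$. Then $m=\int\min(h,\varepsilon)$ and $\Delta S\ge0$. Subtract the identities (3) for the two profiles and use Cauchy–Schwarz:
$$m^2=\Big(\int_\Lambda(u_x+h'u_y)\Big)^2\le\Delta E\,(m+\varepsilon S).$$
By (8), $m\le(\lambda+o(1))(m+\varepsilon S)$. Since $m/\varepsilon\uparrow|\{h>0\}|$ as $\varepsilon\downarrow0$, we get $|\{h>0\}|\le\lambda S/(1-\lambda)$.

**The case $p=1$.** At a large continuity point $R$ of $h$, remove the tail $k=h\mathbf 1_{(R,\infty)}$, of volume $m(R)$. Then $\Delta S=S(k)-2h(R)\in[0,1]$. Apply (2) to $k$, using $\sup k\le S(k)/2$:
$$m\le\Delta E+\tfrac12(\Delta S+2h(R))^2\le\Delta E+\Delta S+4h(R)^2.$$
By (8), $m(R)\le Ch(R)^2=Cm'(R)^2$ for almost every large $R$. Thus $(\sqrt m)'\le-c$ as long as $m>0$, and $m$ vanishes at a finite point. The left tail is treated in the same way. ∎

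## 5. The limit shape: proof of D

Let $k$ be a profile of volume $v$ vanishing outside an interval $I$ of length $\ell$, and let $P=P_{I,v}$. Then
$$S(k)-S(P)\ge\begin{cases}\|k'-P'\|_2^2\ge\ell^{-2}\|k-P\|_2^2,&p=2,\\ 2(\sup k-v/\ell)\ge\ell^{-1}\|k-P\|_1,&p=1.\end{cases}\tag{9}$$
For $p=2$, integrate by parts, using that $P''$ is constant on $I$. For $p=1$, use $\|k-P\|_1=2\int(k-P)_+$.

**Convergence.** Consider minimizers with $V\to\infty$. Put $t=\sqrt V$, so that $t=o(H)$. Applying (4) to $\min(h,t)$ gives
$$\int\min(h,t)\le t^{1/(p+1)}F(V)\le c_*V(t/H)^{1/(p+1)}=o(V).$$
In particular $|\{h>t\}|=o(t)$. Let $I_i$ be the components of $\{h>t\}$, and write
$$|I_i|=L\ell_i,\qquad\int_{I_i}(h-t)=Vv_i,$$
with $v_1$ the largest. Then $\sum v_i\to1$.

Apply (6) to the rectangles $I_i\times(0,t)$, for which $t/|I_i|\to\infty$ uniformly, and apply (9) to the caps above them:
$$c_*\ge\frac{F(V)}{V^\gamma}\ge(1-o(1))\sum_i\big(\kappa\ell_i^2+A_pv_i^p\ell_i^{1-2p}\big)\ge(1-o(1))\,c_*\sum_iv_i^\gamma.$$
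Since $\sum v_i^\gamma\ge v_1^{\gamma-1}\sum v_i$, this forces $v_1\to1$. It follows that $\ell_1\to\ell_*$, that all $\ell_i$ are uniformly bounded, and that $S(\tilde h)\to S(h_*)$.

Center $I_1$ at the origin and let $k=(\tilde h-t/H)\mathbf 1_{I_1/L}$. We have $S(\tilde h)=S(k)+S(\tilde h-k)$. Hence the deficit of $k$ in (9) tends to zero, as do the surface energy and volume of $\tilde h-k$. Therefore $\tilde h\to h_*$ in $L^1$, and $\tilde h-k\to0$ uniformly by (5).

For $p=2$, (9) also gives $k\to h_*$ uniformly. For $p=1$, we have $\sup\tilde h\le S(\tilde h)/2\to\sup h_*$. The convergence is locally uniform inside $(-\ell_*/2,\ell_*/2)$, because a persistent dip of depth $\delta$ would add $2\delta$ to the limit of $S(\tilde h)$. Together these facts give the Hausdorff convergence.

**The exponential rate.** We use a cap replacement, as in [2]. In the original variables, let $s\ge\varepsilon H$ and let $I$ be a component of $\{h>s\}$. Let $d$ be the left side of (9) for the cap $(h-s)\mathbf 1_I$.

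For $t<y<s$, let $I_y\supset I$ be the component of $\{h>y\}$. Then $|I_y|\le CL$. Put $q(y)=\int_{I_y}u_x^2(x,y)\,dx$.

Replace the cap by the corresponding $P$. Above $I_y\times\{y\}$, replace $u(x,y')$ by
$$\bar u+(u(x,y)-\bar u)\big(1-(y'-y)/L\big)_+,$$
where $\bar u$ is the mean of $u(\cdot,y)$ on $I_y$. By Poincaré's inequality this function has energy at most $CLq(y)$. Minimality gives, for almost every $y$,
$$Q(y):=d+\int_y^sq\le CLq(y)=-CLQ'(y).$$
Since $Q(t)\le F(V)$, we get $V^{-\gamma}d\le c_*e^{-(s-t)/(CL)}$. Now use $H/L=V^{1-\gamma}$ and apply (9) to the rescaled cap. ∎

## 6. Regularity: proof of E

Let $p=2$, and let $(u,h)$ be a minimizer with $\{h>0\}=(a,b)$. Write $z=x+iy$ and $\zeta(x)=x+ih(x)$, and put $\Gamma=\zeta((a,b))$.

**Step 1: $h$ is Lipschitz.** Lowering $h$ to $h-t\varphi$, with $0\le\varphi\in C_c^\infty(a,b)$, does not increase $E$. So (8) gives $2\int h'\varphi'\le\lambda\int\varphi$. Thus $h'+\lambda x/2$ is nondecreasing on $(a,b)$. Since $h'(a+)\ge0\ge h'(b-)$, it is bounded.

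**Step 2: a gradient bound.** Since $u$ minimizes the Dirichlet integral, $\mathbf 1_{\Omega_h}\nabla u$ is divergence free in $\{y>0\}$. It therefore equals $(-\psi_y,\psi_x)$ for some $\psi$ vanishing above the graph. The even extension of $\psi$ lies in $H_0^1(D_h)$, being the limit of $\psi(x,|y|+\varepsilon)$. The function $\Psi=\psi+|y|$ has gradient $(w_y,-w_x)$ in $D_h$, so it is harmonic there.

By Step 1 there is $\vartheta\in(\pi/2,\pi)$ such that $|\arg(i(z-z_0))|\le\vartheta$ for all $z\in D_h$ and $z_0=x_0+iy_0\in\Gamma$. Choose $\frac12<\alpha<\frac{\pi}{2\vartheta}$. The harmonic function
$$B=\operatorname{Re}\big[(i(z-z_0))^\alpha\big]$$
is comparable to $|z-z_0|^\alpha$ on the bounded set $D_h$. Hence $\big||y|-y_0\big|\le CB$ there, and the weak maximum principle gives $|\Psi-y_0|\le CB$.

Apply the interior gradient estimate on the disc with center $x_0+iy$ and radius $c(y_0-y)$. This gives
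$$|\nabla w(x,y)|\le C(h(x)-y)^{\alpha-1}\quad\text{in }\Omega_h.\tag{10}$$

**Step 3: the contact angle.** Stretch the parts of $h$ and $w$ over $(a,a+r)$ horizontally by a factor $2$, onto $(a-r,a+r)$. The volume changes by $O(r^2)$. By (10), $E$ changes by $O(r^{2\alpha})=o(r)$. On the other hand,
$$\Delta S=\tfrac12\int_a^{a+r}h'^2=\tfrac r2h'(a+)^2+o(r).$$
So (8) forces $h'(a+)=0$. Likewise $h'(b-)=0$.

**Step 4: the boundary equation.** Let $\Phi$ be a primitive of the holomorphic function $(u_x-iu_y)^2$ in $\Omega_h$. Since $2\alpha-2>-1$, vertical integration and (10) show that $\Phi$ extends continuously to $\Gamma$.

Transport the film by $z\mapsto z+tX(z)$, where $X=\xi+i\eta\in C_c^\infty(\{y>0\})$. By Step 1 the result is a film for small $|t|$. In the line integrals below, functions are evaluated at $\zeta(x)$ and primes mean $d/dx$. The first variations are
$$\begin{aligned}
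\dot E&=-2\operatorname{Re}\int_{\Omega_h}(u_x-iu_y)^2\,\partial_{\bar z}X=\operatorname{Re}\int_a^bi\Phi X',\\
\dot S&=\int_a^b(2h'\eta'-h'^2\xi')=\operatorname{Re}\int_a^b(1-ih')^2X',\\
\dot V&=\int_a^b(\eta+h\xi')=\operatorname{Re}\int_a^bi\bar\zeta X'.
\end{aligned}$$
The first line uses Stokes' formula on $\Omega_{(h-\varepsilon)_+}$, an integration by parts along its boundary, and the limit $\varepsilon\to0$.

Using (8) for both signs of $t$ gives $\dot E+\dot S=\lambda\dot V$. Since $X$ is arbitrary, after adding a constant to $\Phi$ we obtain
$$(1-ih')^2=i\lambda\bar\zeta-i\Phi(\zeta).\tag{11}$$
The imaginary part shows that $h'$ is continuous on $(a,b)$. With Step 3, $h\in C^1(\mathbb R)$.

**Step 5: analyticity.** We use Lewy's idea of reflecting by means of a complex ODE [7]. Fix $z_0\in\Gamma$. For $(z,T)$ near $(z_0,\bar z_0)$, with $z\in\Omega_h\cup\Gamma$, put
$$G(z,T)=\frac{\sigma}{2-\sigma},\qquad\sigma=\sqrt{i\lambda T-i\Phi(z)}.$$
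We take the principal root, which equals $1-ih'$ at $(\zeta,\bar\zeta)$. Then (11) gives $d\bar z=G(z,\bar z)\,dz$ along $\Gamma$.

Let $U=\{|x-x_0|<r,\ h(x)-r<y<h(x)\}$. Each point of $\overline U$ is joined to $z_0$ by a path in $\overline U$ of length $O(r)$. Consider the Banach space of functions continuous on $\overline U$ and holomorphic in $U$. For small $r$, the map
$$T\longmapsto\bar z_0+\int_{z_0}^zG(s,T(s))\,ds$$
is a contraction of a small ball around the constant $\bar z_0$ in this space. Along $\Gamma$, its fixed point $T$ solves the same ODE as $\bar z$, with the same initial value. So $T(z)=\bar z$ on $\Gamma$ near $z_0$.

Let $\phi$ map the upper half-plane conformally onto the Jordan domain $U$. By Carathéodory's theorem it extends to a homeomorphism of the closures, and we may take $\phi(0)=z_0$. The formula $\phi(s)=\overline{T(\phi(\bar s))}$ continues $\phi$ holomorphically across the real axis near $0$. We have $\phi'(0)\ne0$, because $U$ has interior angle $\pi$ at $z_0$. So $\Gamma$ is a regular analytic arc with nonvertical tangent, and $h$ is analytic. ∎

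## 7. Three dimensions: proof of F

A cone of radius $r$ and volume $V$ has $S\le CV^pr^{2-3p}$. Taking $u=x$ and $r\to\infty$ gives the upper bound $2V$. Taking $u=x(1-y/r)_+$ gives $E\le Cr^3$, and the choice $r=V^{p/(3p+1)}$ gives the upper bound $CV^{3p/(3p+1)}$.

For the lower bound, choose $t$ with $\int\min(h,t)=V/2$. Apply (4) to $(u_1,\min(h,t))$ on almost every slice $x_2=\text{const}$, and integrate:
$$\mathcal F\ge\tfrac12V\min\{1,t^{-1/(p+1)}\}.\tag{12}$$
We have $|\{h>t\}|\le V/t$. The planar Sobolev inequality $\|f\|_2\le\|\nabla f\|_1$ and Hölder's inequality give
$$\frac V2=\int(h-t)_+\le\Big(\frac Vt\Big)^{1/2}\int_{\{h>t\}}|\nabla h|\le\Big(\frac Vt\Big)^{3/2-1/p}S^{1/p}.$$
Thus either $S\ge V^{3p/(3p+1)}$, or $t\le CV^{(p+1)/(3p+1)}$. In the second case, (12) gives the required bound. ∎
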